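# The complex eiconal equation in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the homogeneous polynomial solutions of $|\nabla f|^2=m^2|x|^{2m-2}$ with complex coefficients, and hence for quadratic forms of any signature. Every solution other than $\pm|x|^m$ is a Chebyshev transform of a solution of the Cartan–Münzner equations of degree $1,2,3,4$ or $6$. Outside ten dimensions, the largest of which is $64$, we list all solutions explicitly.

## 1. Introduction

É. Cartan [3] showed that, for $n\ge3$ and up to rotation, the eiconal equation
$$|\nabla f(x)|^2=m^2|x|^{2m-2},\qquad m=\deg f, \tag{1.1}$$
has exactly four harmonic cubic solutions on $\mathbb R^n$, in dimensions $5,8,14,26$. Tkachev [18] removed harmonicity: the only further cubic is $4x_n^3-3x_n|x|^2$.

There are two standard sources of solutions of higher degree. The first is the family of *Clifford quartics* [16, 8]
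$$|x|^4-2\sum_{a=0}^k\langle P_ax,x\rangle^2,\qquad P_aP_b+P_bP_a=2\delta_{ab}, \tag{1.2}$$
with real symmetric matrices $P_a$. The second is composition with a Chebyshev polynomial $T_d$: if $F$ is a solution of degree $g$, then
$$f=\pm|x|^{m}\,T_d\big(F/|x|^g\big),\qquad m=dg, \tag{1.3}$$
is a polynomial solution of degree $m$.

The theorem of [18] has been extended in two directions. In [19], Tkachev deduced from theorems of Wang [21] and Münzner [15] that every nonradial solution on Euclidean space has the form (1.3) with $F$ isoparametric. In [20], he allowed any nondegenerate real or complex quadratic form and matched the cubic solutions with cubic Jordan algebras. The first result requires a definite form, and the second requires degree three. For indefinite forms, Hahn [10] constructed analogues of (1.2), but we know of no classification beyond cubics.

Here we drop both restrictions. From now on $x\in\mathbb C^n$, $\langle x,y\rangle=\sum x_iy_i$ and $|x|^2=\langle x,x\rangle$, **without complex conjugation**. Polynomials are *congruent* if they differ by an element of $O(n,\mathbb C)$. Every nondegenerate real quadratic form takes this shape over $\mathbb C$, so all signatures are covered.

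**Theorem 1.1.** *Let $n\ge3$, and let $f$ be a complex homogeneous polynomial of degree $m\ge1$ satisfying (1.1). Then either $m$ is even and $f=\pm|x|^m$, or $f$ has the form (1.3), where $g\in\{1,2,3,4,6\}$ and $F$ is a homogeneous polynomial of degree $g$ with*
$$|\nabla F|^2=g^2|x|^{2g-2},\qquad \Delta F=c|x|^{g-2}$$
*for a constant $c$. Moreover:*

1. *If $g\le3$, then $F$ is congruent to $x_n$, to a form $x_1^2+\dots+x_s^2-x_{s+1}^2-\dots-x_n^2$, or to one of the four Cartan cubics.*
2. *If $g=4$, then $n$ is even. Unless $n\in\{10,16,20,24,32,40,48,64\}$, one of $\pm F$ is congruent to a Clifford quartic.*
3. *If $g=6$, then $n=8$ or $n=14$.*

The list of solutions is therefore complete in every degree when $n$ is odd or $n>64$. It is complete in every dimension when $m$ is divisible by neither $4$ nor $6$. In these cases each solution is congruent to a Euclidean one. Factoring $T_d$ also shows that, in every dimension, an irreducible solution has degree $1,2,3,4$ or $6$.

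**Remark 1.2.** We do not determine $F$ in the ten exceptional dimensions of (2) and (3). Some exceptions are necessary, since further Euclidean solutions exist for $n=8,10,14,20$. In the Euclidean case the classification for $g=4,6$ is complete; see [6] for its history. Our proof uses neither that classification nor the theorems of Wang and Münzner, which concern the compact sphere.

## 2. Normal geodesics and focal varieties

The quadric $X=\{|x|^2=1\}$ retracts onto $S^{n-1}$ and carries a holomorphic metric. Its unit speed geodesics are $\gamma(t)=x\cos t+v\sin t$, where $t\in\mathbb C$ and $x,v$ are orthonormal. Consider a nonconstant regular function $\phi$ on $X$ whose gradient $\xi$ satisfies
$$|\xi|^2=g^2(1-\phi^2),\qquad g>0. \tag{2.1}$$
By Euler's identity, a homogeneous polynomial of degree $g$ solves (1.1) exactly when its restriction to $X$ solves (2.1).

Call a unit speed geodesic *normal* if, for all $t$,
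$$\phi(\gamma(t))=\cos gt,\qquad \xi(\gamma(t))=-g\sin(gt)\,\gamma'(t). \tag{2.2}$$
If $\phi(z)=\cos g\theta\ne\pm1$, there is exactly one normal geodesic with $\gamma(\theta)=z$. Indeed, a local branch of $g^{-1}\arccos\phi$ has unit gradient, so its gradient lines are geodesics. This gives (2.2) near $\theta$, and hence everywhere. Since $\gamma(t+\pi)=-\gamma(t)$, it follows that $g$ is an integer and $\phi(-x)=(-1)^g\phi(x)$.

**Lemma 2.1.** *A solution $f\neq\pm|x|^m$ of (1.1) has the form (1.3), where $F$ is a homogeneous polynomial solution whose general level set in $X$ is connected.*

*Proof.* The restriction $f|_X$ is nonconstant, since a constant solution of (2.1) equals $\pm1$. Let $Y$ be the smooth affine curve whose coordinate ring is the integral closure of $\mathbb C[f]$ in $\mathbb C(X)$. As $X$ is normal, $f$ factors through a morphism $X\to Y$. Its general fibre is irreducible, because $\mathbb C(Y)$ is algebraically closed in $\mathbb C(X)$.

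Null vectors span every tangent space of $X$, so $f$ is nonconstant on some line $x+tv\subset X$. Thus $Y$ is dominated by an affine line, which forces $Y\cong\mathbb C$ and $X\to Y$ to be onto. Write $f|_X=\tau(\phi)$, with $\phi:X\to\mathbb C$ surjective and $\tau$ a polynomial of degree $d$.

The gradient of $\phi$ satisfies $|\xi|^2=b(\phi)$, where $b=m^2(1-\tau^2)/\tau'^2$. By surjectivity $b$ has no poles, so it is a quadratic polynomial with leading coefficient $-m^2/d^2$. At a root of $1-\tau^2$ of multiplicity $\nu$ it has order $2-\nu$, so its roots are simple. After an affine change of $\phi$ we obtain (2.1) with $g=m/d$, and
$$(1-t^2)\tau'^2=d^2(1-\tau^2).$$
Differentiation gives Chebyshev's equation, and $\tau(1)^2=1$. Hence $\tau=\pm T_d$.

Since $g$ is an integer and $\phi$ has the parity of $g$, the function $F=|x|^g\phi(x/|x|)$ is rational. It satisfies (1.3), so it is integral over $\mathbb C[x]$ and is therefore a polynomial. ∎

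Fix such an $F$ and put $\phi=F|_X$. Let $M$ be the set of normal geodesics. Evaluation at any $\theta\notin\frac\pi g\mathbb Z$ identifies $M$ with the level set $\{\phi=\cos g\theta\}$. Thus $M$ is a connected smooth affine variety. The *focal varieties* are
$$M_\pm=\{\phi=\pm1,\ \xi=0\}.$$
The condition $\xi=0$ is needed because $\xi$ can be a nonzero null vector. Replacing $F$ by $-F$ interchanges $M_+$ and $M_-$.

**Lemma 2.2.**

(a) *$M_\pm$ is a connected submanifold of $X$ of codimension $m_\pm+1\ge2$. Its normal spaces $N_x\subset T_xX$ are nondegenerate. At $x\in M_\pm$, the Hessian of $\phi$ is $\mp g^2$ times the orthogonal projection onto $N_x$.*

(b) *Taking $(\gamma,\gamma')$ at $t=0$ and at $t=\pi/g$ identifies $M$ with the unit normal bundles $\pi_\pm:M\to M_\pm$.*

(c) *$X$ is homotopy equivalent to the double mapping cylinder of $\pi_+$ and $\pi_-$.*

*Proof.* Put $U_\pm=\{\pm\phi\notin(-\infty,-1]\}$. For $z\in U_+$ write $\phi(z)=\cos g\theta$ with $|\operatorname{Re}\theta|<\pi/g$, and set
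$$a(z)=z\cos\theta+\frac{\sin\theta}{g\sin g\theta}\,\xi(z),\qquad w(z)=z\,\theta\sin\theta-\frac{\theta\cos\theta}{g\sin g\theta}\,\xi(z).$$
The coefficients are even and holomorphic in $\theta$, so $a$ and $w$ are holomorphic on $U_+$. If $\theta\ne0$ and $\gamma$ is the normal geodesic with $\gamma(\theta)=z$, then
$$a(z)=\gamma(0),\qquad w(z)=\theta\gamma'(0).$$
By continuity, $a$ is a holomorphic retraction of $U_+$ onto $M_+$. Hence $M_+$ is a submanifold, and along it $da$ is a projection onto its tangent space. There $da=1+H/g^2$, where $H$ is the Hessian of $\phi$. Since $H$ is symmetric, this proves the assertions about $N_x$ and $H$.

Differentiating (2.2) at $0$ gives $H\gamma'(0)=-g^2\gamma'(0)$. So $(a,w)$ takes values in the normal bundle. It is a right inverse of
$$\exp(x,w)=x\cos|w|+w\,\frac{\sin|w|}{|w|},$$
where $|w|$ is either square root of $|w|^2$. Near the zero section $\exp$ is invertible, so the two maps are mutually inverse there. By analytic continuation, $\phi(\exp(x,w))=\cos g|w|$ on the whole normal bundle. Consequently $\exp$ maps the fibrewise star-shaped domain $-\pi/g<\operatorname{Re}|w|<\pi/g$ into $U_+$. By continuation again, it is a biholomorphism onto $U_+$ with inverse $(a,w)$.

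This proves (b) for $M_+$, and hence that $M_+$ is connected. It also shows that $a$ is a homotopy equivalence. The same holds for $M_-$. Since
$$X=U_+\cup U_-,\qquad U_+\cap U_-\cong M\times\{0<\operatorname{Re}\theta<\pi/g\},$$
we obtain (c).

Finally, suppose $m_+=0$. Then $1-\phi$ vanishes only on the hypersurface $M_+$, and to order two. As $X$ is simply connected, $1-\phi=h^2$ with $h$ holomorphic. Along a normal geodesic $h=\pm\sqrt2\sin(gt/2)$. Thus $h$ takes both values $\pm1$ on the connected set $\{\phi=0\}$, where $h^2=1$. This is impossible. The case of $m_-$ is the same. ∎

For $\gamma\in M$, let $\mathfrak a$ be the plane containing $\gamma$, and put $t_j=j\pi/g$. By (2.2), $\gamma(t_j)$ lies in $M_+$ for even $j$ and in $M_-$ for odd $j$, and $\gamma'(t_j)$ is normal there. Write
$$N_{\gamma(t_j)}=\mathbb C\gamma'(t_j)\oplus E_j,\qquad E_j\subset\mathfrak a^\perp .$$
Then $E_{j+g}=E_j$, and the dimensions of the $E_j$ alternate between $m_+$ and $m_-$. In particular, $m_+=m_-$ for odd $g$. Let $\Pi_j$ be the orthogonal projection onto $E_j$.

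**Lemma 2.3.** *There is an orthogonal decomposition $\mathfrak a^\perp=E_0\oplus\dots\oplus E_{g-1}$. The Hessian $B(t)$ of $F$ at $\gamma(t)$, restricted to $\mathfrak a^\perp$, is*
$$B(t)=g\cos gt-g\sin gt\sum_{j=0}^{g-1}\cot(t-t_j)\,\Pi_j. \tag{2.3}$$
*Consequently*
$$n-2=\tfrac g2(m_++m_-),\qquad \Delta F=\tfrac{g^2}2(m_--m_+)|x|^{g-2}. \tag{2.4}$$

*Proof.* On $\mathfrak a^\perp$ the Hessian of $\phi$ is $B(t)-g\cos gt$. By Lemma 2.2(a), the $\pi$-periodic function
$$L(t)=\cot gt-\frac{B(t)}{g\sin gt}$$
has simple poles at the $t_j$, with residues $\Pi_j$. Since $B$ is a trigonometric polynomial of degree at most $g-2$, we have $L(t)\to\mp i$ as $\operatorname{Im}t\to\pm\infty$. Liouville's theorem shows that $L-\sum\cot(t-t_j)\Pi_j$ is constant. Comparing the two limits, we find that the constant is zero and that $\sum\Pi_j=1$.

Taking traces gives $\sum\dim E_j=n-2$. So the sum is direct, $\Pi_i\Pi_j=0$ for $i\ne j$, and the sum is orthogonal. By (2.2), $F|_{\mathfrak a}$ is harmonic. Hence $\Delta F(\gamma(t))=\operatorname{tr}B(t)$, which equals $\frac{g^2}2(m_--m_+)$ by (2.3). ∎

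## 3. Restrictions on the degree and the multiplicities

A complex vector bundle with a nondegenerate quadratic form is the complexification of a real Euclidean bundle, unique up to isomorphism. Characteristic classes and $KO$-classes below refer to this real bundle. In particular, $\pi_\pm$ is fibre homotopy equivalent to a linear $S^{m_\pm}$-bundle.

The reparametrizations
$$s_+\gamma(t)=\gamma(-t),\qquad s_-\gamma(t)=\gamma(2\pi/g-t)$$
are the antipodal maps on the fibres of $\pi_+$ and $\pi_-$. They generate a dihedral group $W$ of order $2g$ acting freely on $M$. For even $g$, this group contains $\iota:\gamma\mapsto-\gamma$.

The next proposition extends the restrictions of Münzner [15] and Abresch [1]. The use of the double mapping cylinder follows Münzner and Grove–Halperin [9]. The action on Euler classes follows Hsiang–Palais–Terng [11].

**Proposition 3.1.** *If $g\ge5$, then $g=6$ and $m_+=m_-\in\{1,2\}$.*

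*Proof.* Put $A=H^*(M;\mathbb Q)$ and $A_\pm=\pi_\pm^*H^*(M_\pm;\mathbb Q)$. The algebra $A$ is finite-dimensional. The smooth affine varieties $M_\pm$ have dimension less than $n-2$, so they have no cohomology in degrees $\ge n-2$. By Lemma 2.2(c) and Mayer–Vietoris, the maps $\pi_\pm^*$ are injective, and
$$A^q=A^q_+\oplus A^q_-\quad(0<q<n-2),\qquad A^{n-2}\ne0. \tag{3.1}$$

Put $\mu_\pm=m_\pm$ if $\pi_\pm$ is orientable, and $\mu_\pm=2m_\pm+1$ otherwise. We claim that there are exact sequences of right $A_\pm$-modules
$$0\to A_\pm\to A\xrightarrow{\ \partial_\pm\ }A_\pm\to0,\qquad \deg\partial_\pm=-\mu_\pm. \tag{3.2}$$
For an orientable bundle this is the Gysin sequence.

Suppose that $\pi_-$ has a nontrivial orientation system $o$. Then $\pi_-^*o$ is nontrivial on the fibres of $\pi_+$. Otherwise it would descend to $M_+$ and define a nontrivial local system on the simply connected space $X$. Hence $m_+=1$, and $H^*(M;\pi_-^*o)=0$ by the Leray spectral sequence of $\pi_+$. The Gysin sequence of $\pi_-$ with coefficients in $o$ now shows that the Euler class gives an isomorphism
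$$H^q(M_-;\mathbb Q)\cong H^{q+m_-+1}(M_-;o).$$
Inserting this in the Gysin sequence with rational coefficients yields (3.2). The same argument applies to $\pi_+$.

*Case 1: one of $\mu_\pm$ is odd,* say $\mu_+$. Choose $u$ with $\partial_+u=1$. Then $A=A_+\oplus uA_+$ and $u^2=0$, so $\partial_+$ is a graded derivation. Since $\partial_-$ is $A_-$-linear, $\delta=\partial_-\partial_+$ is a graded derivation of $A_-$ of degree $-\mu$, where $\mu=\mu_++\mu_-$. By (3.1) and (3.2), $\delta:A_-^q\to A_-^{q-\mu}$ is onto for $\mu\le q<n-2$.

No derivation of even degree can send an element $z$ of positive degree to $1$. It would send $z^j$ to $jz^{j-1}$, whereas $z$ is nilpotent. Apply this to $\delta$ if $\mu$ is even, and to the derivation $\delta^2$ if $\mu$ is odd. We get
$$n-2\le\mu\quad(\mu\text{ even}),\qquad n-2\le2\mu\quad(\mu\text{ odd}).$$

If both bundles are orientable, then $\mu=m_++m_-$. If exactly one is, then $\mu=2(m_++m_-)$. In either case (2.4) gives $g\le4$. So neither is orientable, $m_\pm=1$, $\mu_\pm=3$ and $g=n-2\le6$. By (3.2), $A^2=A_+^2=A_-^2$, and this space vanishes by (3.1). If $g=5$, then $A^{n-2}\cong A_+^2=0$, contrary to (3.1). Thus $g=6$.

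*Case 2: both $\mu_\pm$ are even.* Then both bundles are orientable, with even-dimensional fibres. Let $e_+$ and $e_-$ be the Euler classes of their vertical bundles $E_0$ and $E_1$. We have $A=A_\pm\oplus e_\pm A_\pm$, and $s_\pm$ acts by $1$ on the first summand and by $-1$ on the second.

It follows that the ideal $I=(e_+,e_-)$ is $W$-stable and that $W$ acts trivially on $A/I$. Averaging shows that $A^W=A_+\cap A_-=\mathbb Q$ maps onto $A/I$. Hence $e_+$ and $e_-$ generate $A$, and $A$ lies in even degrees.

The action on $M$ is free and $M/W$ has finite homotopy type, so every nontrivial element of $W$ has Lefschetz number zero. Therefore $W$ acts faithfully on $A$. By complete reducibility, it acts faithfully on the graded space $A^{>0}/(A^{>0})^2$, which has dimension at most two over $\mathbb Q$. Since $s_+s_-$ has order $g\ge5$, we conclude that $g=6$ and that $m_+=m_-=k$ for some even $k$.

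Let $\sigma_\pm$ be the homology classes of the fibres, with $e_\pm(\sigma_\pm)=2$. On $A^k$ we have $s_\pm^*y=y-y(\sigma_\pm)e_\pm$. Hence $s_+s_-$ has trace $e_+(\sigma_-)e_-(\sigma_+)-2$. As it has order six, this trace is $1$, and $\iota=(s_+s_-)^3$ acts on $A^k$ by $-1$. In particular, the integer $e_+(\sigma_-)$ is odd.

Thus $E_0$ has nonzero Stiefel–Whitney class $w_k$ on the sphere representing $\sigma_-$. By the Bott–Milnor theorem [14], this is possible only for $k=1,2,4,8$. For $k=4,8$, the restricted bundle is a nonzero element of $\widetilde{KO}(S^k)=\mathbb Z$, so the Pontryagin class $p_{k/4}(E_0)\in A^k$ is nonzero. But $\iota^*E_0=E_0$, so this class equals its negative. Hence $k=2$. ∎

Let $\rho$ be the Hurwitz–Radon function: $\rho(n)=8a+2^b$ when $n$ is an odd multiple of $2^{4a+b}$ and $0\le b\le3$. We use Adams' theorem [2] in the following form. If $\eta$ is the tautological line bundle on $\mathbb{RP}^{k-1}$, then $\lambda=[\eta]-1$ generates $\widetilde{KO}(\mathbb{RP}^{k-1})$, and $n\lambda=0$ if and only if $k\le\rho(n)$.

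**Proposition 3.2.** *If $g=4$, then $\min(m_+,m_-)\le\rho(n)$.*

In the Euclidean case Stolz [17] proved the sharper bound $\rho(n/2)$, apart from the pairs $(2,2)$ and $(4,5)$. The antipodal quotient and $K$-theory were used earlier by Abresch [1] and Fang [7]. The weaker bound has a short proof that applies here.

*Proof.* Let $k=\min(m_+,m_-)$. We may assume $k\ge2$. The maps $\pi_\pm$ induce isomorphisms on fundamental groups and on integral homology in degrees below $k$. By Lemma 2.2(c), van Kampen's theorem and Mayer–Vietoris, the spaces $M$ and $M_\pm$ are $(k-1)$-connected. So for any involution on one of them, equivariant maps from the antipodal sphere $S^{k-1}$ exist and are unique up to equivariant homotopy.

Since $N_{-x}=N_x$, an odd map $S^{k-1}\to M_\pm$ pulls $N$ back to a bundle on $\mathbb{RP}^{k-1}$. Its reduced class $\beta_\pm$ does not depend on the map.

First take $h:S^{k-1}\to M$ equivariant for $\iota$. Each line $\mathbb C\gamma'(t_j)$ descends to $\eta$, and $\mathfrak a$ descends to $2\eta$. So $E_0,E_2$ have reduced class $\beta_+-\lambda$, and $E_1,E_3$ have reduced class $\beta_--\lambda$. Lemma 2.3 gives
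$$2\beta_++2\beta_-=2\lambda. \tag{3.3}$$

Next take $h$ equivariant for $s_+$, and use the decomposition
$$\mathbb C^n=N_{\gamma(0)}\oplus N_{\gamma(\pi/2)}\oplus(E_1\oplus E_3).$$
The point $\gamma(0)$ is even on $S^{k-1}$, and the induced map $\mathbb{RP}^{k-1}\to M_+$ is null-homotopic. So the first summand is trivial. The point $\gamma(\pi/2)\in M_+$ is odd, so the second summand has class $\beta_+$.

The involution $s_+$ interchanges $E_1$ and $E_3$. The last summand is therefore the direct image of $h^*E_1$ under the double covering. Since $h$ is null-homotopic, this is $m_-(1\oplus\eta)$. Hence $\beta_+=-m_-\lambda$, and by symmetry $\beta_-=-m_+\lambda$. Now (3.3) reads $2(m_++m_-+1)\lambda=0$, that is, $n\lambda=0$. ∎

## 4. Clifford systems and quartic solutions

**Lemma 4.1.** *Complex symmetric matrices with $P_aP_b+P_bP_a=2\delta_{ab}$ are simultaneously conjugate, by a complex orthogonal matrix, to real symmetric matrices.*

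*Proof.* They generate a finite subgroup of the complex orthogonal group. This subgroup is conjugate into the real orthogonal group, which is a maximal compact subgroup. ∎

Fix $e\in M_+$, put $V=T_eM_+$ and $N=N_e$, and write $x=te+y+w$ with $y\in V$ and $w\in N$. For every $g$, Lemma 2.2(a) gives
$$F=t^g+\tfrac g2\,t^{g-2}\big(|y|^2-(g-1)|w|^2\big)+\text{terms of lower degree in }t. \tag{4.1}$$

For the rest of this section let $g=4$, $k=m_+$ and $l=m_-$. Then $\dim N=k+1$ and $\dim V=k+2l$. The quartic $G=\frac12(|x|^4-F)$ satisfies
$$|\nabla G|^2=16|x|^2G, \tag{4.2}$$
and both $G$ and $\nabla G$ vanish on the cone over $M_+$.

By (4.1), $G=4t^2|w|^2+tG_3+G_4$, where $G_3$ and $G_4$ do not involve $t$. The coefficient of $t^3$ in (4.2) gives $\langle w,\nabla G_3\rangle=G_3$. Thus
$$G_3=-4\langle p(y),w\rangle,\qquad \langle p(y),w\rangle=\langle S_wy,y\rangle,$$
where $p:V\to N$ is quadratic and $S_w$ is symmetric and linear in $w$. The coefficient of $t^2$ gives
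$$\langle w,\nabla G_4\rangle-G_4=4|y|^2|w|^2-4|S_wy|^2-|p|^2.$$
We arrive at the expansion of Ozeki and Takeuchi [16]:
$$G=|p-2tw|^2+4\langle q(y),w\rangle+4|y|^2|w|^2-4|S_wy|^2, \tag{4.3}$$
with a cubic map $q:V\to N$. Setting $w=0$ in (4.2) yields
$$\langle p,q\rangle=0,\qquad |q|^2=|y|^2|p|^2-|S_{p}y|^2. \tag{4.4}$$

For a unit vector $w$, consider the normal geodesic $e\cos\theta+w\sin\theta$. By (4.3), the Hessian of $F$ along it, restricted to $V$, is $4+16\theta S_w+O(\theta^2)$. Comparison with (2.3) gives $S_w=\Pi_1-\Pi_3$. So $S_w$ has eigenvalues $1,-1,0$ on $E_1,E_3,E_2$, whose dimensions are $l,l,k$.

In particular, $S_w^3=|w|^2S_w$ for all $w$. If $S_0,S_1$ correspond to an orthonormal pair in $N$, polarization gives
$$S_0^2S_1+S_0S_1S_0+S_1S_0^2=S_1.$$
Hence *the three diagonal blocks of $S_1$ with respect to the eigenspaces of $S_0$ vanish.*

Let $p_0,\dots,p_k$ be the components of $p$ in an orthonormal basis. They form a regular sequence exactly when $Z=\{p=0\}$ has codimension $k+1$. The idea of studying this sequence, and the relation $q=rp$ below, come from Cecil–Chi–Jensen [4] and Chi [5]. The Euclidean classification in the range $l\ge2k-1$ is due to [4]; see also [12, 5].

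**Lemma 4.2.** *If $l>k$ and $l\ge2k-1$, then $p_0,\dots,p_k$ is a regular sequence.*

*Proof.* Otherwise $Z$ has a component of dimension at least $2l$. The differentials $dp_a$ are dependent at all its points, so it is contained in
$$\bigcup_{[w]\in\mathbb P(N)}(Z\cap\ker S_w).$$
The non-null $[w]$ contribute dimension at most $2k$. The null $[w]$ form a variety of dimension $k-1$.

For null $w$, write $S_w=S_0+iS_1$ with an orthonormal pair, and put $K=\ker S_w$. Let $E_1,E_3$ be the $\pm1$ eigenspaces of $S_0$. Since the diagonal blocks of $S_1$ vanish, $K\cap E_3=0$. Thus $\dim K\le k+l$.

Suppose that equality holds. Then $K\cap(E_1\oplus E_3)$ has dimension at least $l$, and so projects isomorphically onto $E_1$. For an element $u+v$ of this space, pairing $S_w(u+v)=0$ with $u$ and with $v$ gives
$$|u|^2=-i\langle S_1u,v\rangle=-|v|^2.$$
Hence $\langle S_0(u+v),u+v\rangle=2|u|^2$, which is not identically zero, and $K\not\subset Z$.

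In all cases, then, $\dim(Z\cap K)\le k+l-1$. The union has dimension at most $\max(2k,\,2k+l-2)<2l$, a contradiction. ∎

We need two standard properties of a regular sequence $p$ [13, §16].

- **(R1)** Every relation $\langle p,q\rangle=0$ has the form $q=rp$ with a skew-symmetric polynomial matrix $r$.
- **(R2)** If $\Phi(y,w)$ is homogeneous in $w$ and $\Phi(y,p(y))=0$, then its coefficients as a polynomial in $w$ lie in the ideal $(p_0,\dots,p_k)$.

For a sequence of quadratic forms, (R2) says that quadratic coefficients are linear combinations of the $p_a$, and that linear or constant coefficients vanish.

**Proposition 4.3.** *If $p_0,\dots,p_k$ is a regular sequence, then $F$ is congruent to a Clifford quartic.*

*Proof.* By (4.4) and (R1), $q=r(y)p$ with $r(y)$ skew-symmetric and linear in $y$. Then (4.3) becomes
$$G=|p-2tw-2r(y)w|^2+4R,\qquad R(y,w)=|y|^2|w|^2-|S_wy|^2-|r(y)w|^2.$$
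By (4.4), $R(y,p(y))=0$. By (R2), $2R=\langle b(w),p(y)\rangle$ for a quadratic map $b:N\to N$. Applying (R2) to $\langle b(p),p\rangle=0$ gives $\langle b(w),w\rangle=0$. Therefore
$$G=|\psi|^2+\Omega,$$
where
$$\psi=p-2tw-2r(y)w+b(w),\qquad \Omega=4\langle b(w),r(y)w\rangle-|b(w)|^2.$$

We show that $b=0$. Near $e$, the section $t=1$ of the cone over $M_+$ is a graph $w=w(y)=O(y^2)$. On this graph $\nabla_wG=0$ and $\nabla_w\Omega=O(y^5)$, while $\partial\psi/\partial w=-2+O(y)$ is invertible. Hence $\psi=O(y^5)$, and so $w=p/2+O(y^3)$. Since $G=0$ on the graph, we obtain $\Omega=O(y^{10})$ there.

The term of degree seven gives $\langle b(p),r(y)p\rangle=0$. By (R2), $\langle b(w),r(y)w\rangle$ vanishes identically. The term of degree eight then gives $|b(p)|^2=0$, so $|b(w)|^2$ also vanishes identically. Thus $G=|\psi|^2$.

Now $\nabla_wG=0$ forces $\psi=0$ on the graph. Since $M_+$ is connected, $\psi$ vanishes on all of $M_+$. Every unit vector $w\in N$ lies in $M_+$, being the point $\gamma(\pi/2)$ of a normal geodesic. As $\psi(w)=b(w)$, we conclude that $b=0$, and hence $R=0$.

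Write $\psi_a=\langle P_ax,x\rangle$ with $P_a$ symmetric. These forms restrict to the $p_a$ on $V$, so they too form a regular sequence. Equation (4.2) reads
$$\sum_{a,a'}\psi_a\psi_{a'}\big(\langle P_ax,P_{a'}x\rangle-\delta_{aa'}|x|^2\big)=0.$$
By (R2), each bracket is a linear combination of $\psi_0,\dots,\psi_k$. For $y\in V$ and $u\in N$, however,
$$\Big|\sum u_aP_ay\Big|^2=|S_uy|^2+|r(y)u|^2=|u|^2|y|^2,$$
because $R=0$. So the brackets vanish on $V$. Since the $p_a$ are linearly independent, the brackets vanish identically. This is the relation $P_aP_{a'}+P_{a'}P_a=2\delta_{aa'}$, and Lemma 4.1 completes the proof. ∎

**Lemma 4.4.** *If $k=l=1$, then one of $\pm F$ is congruent to a Clifford quartic.*

*Proof.* Choose coordinates with $S_0=\operatorname{diag}(1,-1,0)$. The matrix $S_1=(s_{ij})$ has zero diagonal. The identities $\det S_w=0$ and $\operatorname{tr}S_1^2=2$ give
$$s_{13}^2=s_{23}^2,\qquad s_{12}s_{13}s_{23}=0,\qquad s_{12}^2+s_{13}^2+s_{23}^2=1.$$
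If $s_{13}=0$, then $p=(y_1^2-y_2^2,\ \pm2y_1y_2)$ is regular, and Proposition 4.3 applies.

Otherwise $s_{12}=0$, and after changing signs of coordinates $p=(y_1^2-y_2^2,\ \sqrt2(y_1+y_2)y_3)$. Thus $p=2sz$ in orthonormal coordinates $y=(s,z)\in\mathbb C\oplus N$. Now (4.4) gives $\langle q,z\rangle=0$ and $|q|^2=0$. Since $\dim N=2$, this forces $q=0$.

With $x'=(t,z)$ and $x''=(s,w)$, formula (4.3) becomes $G=4|x'|^2|x''|^2-4\langle x',x''\rangle^2$. Hence
$$-F=|x|^4-2\big[(|x'|^2-|x''|^2)^2+(2\langle x',x''\rangle)^2\big],$$
which is of the form (1.2). ∎

## 5. Proof of Theorem 1.1

Let $f\neq\pm|x|^m$. Lemma 2.1 gives the representation (1.3), and (2.4) gives the equation for $\Delta F$. Proposition 3.1 shows that $g\in\{1,2,3,4,6\}$. Together with (2.4), it shows that $n=8$ or $14$ when $g=6$.

For $g=1$ and $g=2$, formula (4.1) reads $F=t$ and $F=t^2+|y|^2-|w|^2$, respectively.

For $g=3$ we repeat the computation of [18]. By (4.1),
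$$F=t^3+\tfrac32t(|y|^2-2|w|^2)+F_3(y,w).$$
The coefficient of $t$ in (1.1) gives $\langle y-2w,\nabla F_3\rangle=0$. So $F_3$ has bidegree $(2,1)$, and we may write
$$F_3=\tfrac{3\sqrt3}2\sum w_a\langle P_ay,y\rangle$$
with $P_a$ symmetric. At $t=0$, the terms of bidegree $(2,2)$ in (1.1) give $(\sum w_aP_a)^2=|w|^2$. By Lemma 4.1, $F$ is congruent to a real cubic. It is harmonic by (2.4), so Cartan's theorem, stated in the Introduction, applies.

Finally let $g=4$. Changing the sign of $F$ if necessary, assume that $k=m_+\le l=m_-$. By (2.4), $n=2(k+l+1)$ is even. Lemma 4.2, Proposition 4.3 and Lemma 4.4 prove assertion (2) unless $2\le k\le l\le2k-2$. In that range Proposition 3.2 gives
$$4k+2\le n\le6k-2,\qquad k\le\rho(n). \tag{5.1}$$

Let $2^j$ be the largest power of two dividing $n$. For $j\ge7$ we have $6\rho(n)-2\le12j+10<2^j$, contrary to (5.1). For $j=1,\dots,6$ the values of $\rho(n)$ are $2,4,8,9,10,12$, and (5.1) leaves exactly the entries of Table 1.

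**Table 1.** The remaining multiplicities for $g=4$.

| $n$ | $(k,l)$ |
|---|---|
| 10 | $(2,2)$ |
| 16 | $(3,4)$ |
| 20 | $(4,5)$ |
| 24 | $(5,6)$ |
| 32 | $(6,9)$, $(7,8)$ |
| 40 | $(7,12)$, $(8,11)$ |
| 48 | $(9,14)$ |
| 64 | $(11,20)$, $(12,19)$ |

These are the dimensions excepted in assertion (2), and the theorem is proved. ∎
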